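\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\title{Towers of arithmetic $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are infinitely many closed arithmetic hyperbolic $L$-spaces. One such manifold has exponentially many $L$-space covers of each large degree, among them an infinite tower of double covers whose Heegaard genus grows linearly with the degree. We also find an infinite tower of $L$-spaces of the simplest type, which bears on a question of Agol and Lin \cite{AL}. The covers are built by mirroring plane graphs, in analogy with the mirroring procedure of Battista, Ferrari and Santoro \cite{BFS}.
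\end{abstract}

\section{Introduction}

Hyperbolic $L$-spaces (see Definition \ref{defn:L}) are usually produced by Dehn filling, since a single cusped manifold can have infinitely many $L$-space fillings. This cannot give infinitely many \emph{arithmetic} $L$-spaces: the volumes of the fillings are bounded, and by a theorem of Borel \cite{Bor} only finitely many arithmetic manifolds have volume below a given bound.

Arithmetic $L$-spaces came to attention through their use in dimension four. Agol and Lin \cite{AL} embedded one of them in closed hyperbolic $4$-manifolds in order to make the Seiberg--Witten invariants vanish. Battista, Ferrari and Santoro \cite{BFS} then obtained explicit $4$-manifolds of this kind, starting from a computer search that found six $L$-spaces tessellated by right-angled dodecahedra.

To our knowledge, the arithmetic hyperbolic $L$-spaces identified so far form a finite list of sporadic examples. It includes five Fibonacci manifolds \cite{AL}, the Seifert--Weber space \cite{LL}, the arithmetic $L$-spaces in Dunfield's census \cite{D}, and the six manifolds of \cite{BFS}. The obvious way to get more arithmetic manifolds is to take finite covers, but this tends to destroy the property: every closed hyperbolic $3$-manifold has a finite cover with $b_1>0$ \cite{A1}. We are led to the following problem.

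\begin{question}\label{q:main}
Are there infinitely many closed arithmetic hyperbolic $L$-spaces? Can there be infinitely many in one commensurability class, or in one tower of covers?
\end{question}

For rational homology spheres in place of $L$-spaces the answer has long been known. Towers were built by Baker, Boileau and Wang \cite{BBW} and by Calegari and Dunfield \cite{CD}, and further infinite arithmetic families by Ferrari, Kolpakov and Reid \cite{FKR}. These constructions do not control Floer homology. We answer all parts of Question \ref{q:main} affirmatively.

Manifolds and orbifolds are connected and orientable throughout.

\begin{theorem}\label{thm:cube}
There is a closed arithmetic hyperbolic $3$-manifold $Y$, whose invariant trace field is generated by a root of $z^3-z+2$, and a family of finite covers of $Y$ with the following properties.
\begin{enumerate}
\item Every member of the family is an $L$-space.
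\item For some $c>1$ and all large $N$, the family contains at least $c^N$ pairwise non-homeomorphic covers of degree $N$.
\item The family contains an infinite tower $\cdots\to Y_2\to Y_1\to Y_0=Y$ of double covers.
\item A member $Y'$ of degree $N$ satisfies $\dim H_1(Y',\Z_2)\geq 2N+2$. In particular its Heegaard genus is at least $2N+2$.
\end{enumerate}
\end{theorem}

Thus the number of arithmetic $L$-spaces of volume at most $V$ grows at least exponentially in $V$.

The manifolds of Theorem \ref{thm:cube} are not of the simplest type, that is, they do not come from a quadratic form. For those that do, Agol and Lin asked:

\begin{question}[{\cite[Conclusion (4)]{AL}}]\label{q:AL}
Which commensurability classes of compact hyperbolic $3$-manifolds of the simplest type contain $L$-spaces?
\end{question}

We do not classify these classes, but we show that one of them contains infinitely many $L$-spaces.

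\begin{theorem}\label{thm:bip}
The commensurability class defined by the rational quadratic form $x_1^2+x_2^2+x_3^2-7x_0^2$ contains a closed manifold that has $L$-space covers of every degree, including an infinite tower of double covers.
\end{theorem}

All our examples are double branched covers of alternating links. Their fundamental groups are therefore not left-orderable, by \cite{BGW}. Being $L$-spaces, they have no co-orientable taut foliations, by \cite{OS1,Bow,KR}. So we also get:

\begin{cor}
There is an infinite tower of closed arithmetic hyperbolic $3$-manifolds, with Heegaard genus growing linearly in the degree, none of which has a left-orderable fundamental group or a co-orientable taut foliation.
\end{cor}

The method has an analogue in \cite{BFS}. There an $L$-space is certified by a tree of drillings and fillings, and a manifold with corners containing it is then mirrored along disjoint facets, one colour at a time. Here we mirror the certificate itself. The certificate is encoded by a plane graph, and we show that mirroring the graph around suitable disjoint vertices gives another certificate, for an unbranched cover of the original manifold. It then suffices to find one arithmetic starting point. The cube and the triangular bipyramid provide two, and their arithmeticity can be checked by hand.

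The closest earlier construction we know is that of Baker and Reid \cite{BR}, who used covers branched over unknotted components to find infinitely many alternating links with arithmetic \emph{complement}. The link we attach to the cube is an alternating chainmail link in the sense of \cite{A2}. The tower of Theorem \ref{thm:bip} is of the dihedral kind considered in \cite{BBW}, and its trace computation is close to those of \cite{BMR}.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:mirror} contains the topology. We attach an $L$-space to a weighted plane graph in Section \ref{sec:graphs}, build its covers in Section \ref{sec:construction}, and prove hyperbolicity in Section \ref{sec:hyp}. Section \ref{sec:arith} contains the arithmetic. After two general lemmas in Section \ref{sec:sym}, we prove Theorem \ref{thm:cube} in Section \ref{sec:cube} and Theorem \ref{thm:bip} in Section \ref{sec:bip}. Section \ref{sec:questions} lists what remains open.

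\section{Mirroring $L$-spaces}\label{sec:mirror}

\begin{definition}\label{defn:L}
An \emph{$L$-space} is a rational homology $3$-sphere $Y$ such that $\widehat{HF}(Y)$ is free of rank $|H_1(Y,\Z)|$.
\end{definition}

\subsection{$L$-spaces from plane graphs}\label{sec:graphs}

A \emph{weighted graph} is a finite connected simple graph $G\subset S^2$ whose edges have weight $1$ or $2$. Replace every edge of weight $2$ by two parallel edges, and let $L(G)\subset S^3$ be the alternating link having the result as its Tait graph. Its diagram lies on $S^2$. It has a black region for each vertex of $G$, a crossing for each edge of weight $1$, and a clasp for each edge of weight $2$. All crossings have the same handedness with respect to the colouring, which we fix once and for all.

Let $\Orb(G)$ be the orbifold with underlying space $S^3$ and singular locus $L(G)$ of order $2$. Let $Y(G)$ be the double cover of $S^3$ branched over $L(G)$. Thus $\pi_1(Y(G))$ is the kernel of the homomorphism
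\[
\varepsilon_G\colon\pi_1(\Orb(G))\to\Z_2
\]
that is non-trivial on every meridian.

\begin{theorem}[{\cite[Lemma 3.2 and Proposition 3.3]{OS2}}]\label{thm:OS}
The manifold $Y(G)$ is an $L$-space.
\end{theorem}

The proof in \cite{OS2} is a drilling-filling tree in the sense of \cite{BFS}: each crossing determines a curve to drill, and deleting or contracting the corresponding edge gives two simpler fillings.

\begin{definition}
A vertex $v$ of $G$ is \emph{round} if all edges at $v$ have weight $2$.
\end{definition}

At a round vertex, the strand bounding the black region leaves the region's boundary and returns to it at every clasp. It therefore closes up to an unknotted component $K_v$ of $L(G)$ with no self-crossings.

\subsection{The mirror construction}\label{sec:construction}

Let $v_1,\dots,v_r$, with $r\geq2$, be pairwise non-adjacent round vertices of $G$. After an isotopy we can choose disjoint round discs $D_i\subset S^2$ such that $v_i$ is the only vertex in $D_i$. We can also arrange that $\partial D_i$ meets each edge at $v_i$ once, orthogonally, and meets no other edge.

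The reflections in the circles $\partial D_i$ generate a group $F\cong\Z_2*\cdots*\Z_2$ with $r$ factors. It acts properly discontinuously on the complement $\Omega\subset S^2$ of its limit set, with fundamental domain $D=S^2\setminus\bigcup\operatorname{int}D_i$. We call the translates of $D$ \emph{chambers}; they are the vertices of the $r$-regular Cayley tree of $F$.

The translates of $G\cap D$ form an infinite graph $\widehat G\subset\Omega$. We give weight $1$ to the edges that cross a mirror, and keep the weights of the others.

Let $T$ be a finite subtree containing $D$, with $|T|$ vertices, and let $D_T$ be the union of its chambers. The reflections in the boundary circles of $D_T$ generate a subgroup $F_T<F$ with fundamental domain $D_T$, hence of index $|T|$.

\begin{definition}
The weighted graph $G_T$ is obtained from $\widehat G\cap D_T$ as follows. Put a new vertex in each disc of $S^2\setminus D_T$, prolong to it the half-edges ending on the boundary of that disc, and give these edges weight $2$.
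\end{definition}

The new vertices are round, and $G_T=G$ when $T$ is a single chamber.

We extend each M\"obius transformation of $S^2$ to the unique orientation-preserving M\"obius transformation of $S^3$ that restricts to it. The reflection in a circle $C$ becomes the half-turn about $C$. The group $F$ then acts properly discontinuously on the complement of its limit set in $S^3$. This complement contains the alternating $1$-manifold $L(\widehat G)$, which can be chosen $F$-invariant, because the action preserves both the orientation and the colouring. Let $\widehat\Orb$ be the resulting orbifold, with singular locus $L(\widehat G)$ of order $2$.

\begin{lemma}\label{lem:quotient}
For every $T$ we have $\widehat\Orb/F_T\cong\Orb(G_T)$.
\end{lemma}

\begin{proof}
Over each disc of $S^2\setminus D_T$ take the round ball orthogonal to $S^2$. The complement of these balls is a fundamental domain for $F_T$. The half-turn about a boundary circle $C$ of $D_T$ folds the corresponding sphere, identifying its two hemispheres. So the quotient is $S^3$, and each such $C$ becomes a singular circle of order $2$ in the projection sphere.

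The circle $C$ runs through white regions and through the centres of some crossings of $L(\widehat G)$, and it is disjoint from $L(\widehat G)$. At each of these crossings two strands make a half twist around $C$. In the quotient they become one strand making a full turn around $C$, with the same handedness. This is a clasp with $C$, that is, an edge of weight $2$ ending at the black region bounded by $C$. Away from these circles the diagram is unchanged.
\end{proof}

\begin{prop}\label{prop:covers}
The following hold.
\begin{enumerate}
\item The $L$-space $Y(G_T)$ is an unbranched cover of $Y(G)$ of degree $|T|$.
\item The manifolds $Y(G_T)$ include an infinite tower of double covers over $Y(G)$.
\item We have $\dim H_1(Y(G_T),\Z_2)\geq(r-2)|T|+2$.
\item The group $\pi_1(Y(G))$ surjects onto $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $F_{T'}<F_T$. By Lemma \ref{lem:quotient} there is an orbifold covering $\Orb(G_{T'})\to\Orb(G_T)$ of degree $[F_T:F_{T'}]$. It sends meridians to meridians, and the meridians generate $\pi_1(\Orb(G_{T'}))$. Hence $\varepsilon_{G_T}$ restricts to $\varepsilon_{G_{T'}}$. Taking kernels gives an unbranched covering $Y(G_{T'})\to Y(G_T)$ of the same degree.

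This proves (1). For (2), start with one chamber and repeatedly double $D_T$ across one of its boundary circles; each step replaces $F_T$ by a subgroup of index $2$.

The surface $D_T$ has $r|T|-2(|T|-1)$ boundary circles. Each gives a component of $L(G_T)$, and there is at least one further component, coming from $L(\widehat G)$. The first $\Z_2$-Betti number of a double branched cover is one less than the number of components of the link. This proves (3).

The regular covering $\widehat\Orb\to\Orb(G)$ gives a surjection $\pi_1(\Orb(G))\to F$. Its kernel contains a meridian of $L(\widehat G)$, on which $\varepsilon_G$ is non-trivial. So $\ker\varepsilon_G$ also surjects onto $F$.
\end{proof}

\subsection{Hyperbolicity}\label{sec:hyp}

\begin{prop}\label{prop:hyp}
Let $G$ be a $3$-connected weighted graph of total weight greater than $10$, with two non-adjacent round vertices. Then $Y(G)$ is hyperbolic.
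\end{prop}

\begin{proof}
The diagram of $L=L(G)$ is connected, reduced and prime, and it is not that of a $(2,n)$ torus link. By Menasco \cite{Men}, the link $L$ is non-split and prime, and its complement is hyperbolic.

We show that $L$ has no essential Conway sphere. A circle in $S^2$ meeting the diagram in four points separates the edges of the Tait graph into two sets with at most two common vertices. As $G$ is $3$-connected, one side of the circle contains only parallel edges. That side has at most two crossings and is a rational tangle.

By \cite{Men} (see also \cite{Thi}), an essential Conway sphere can be isotoped to one of two positions.
\begin{itemize}
\item It is \emph{visible}: it meets $S^2$ in a single circle as above. Then it bounds a rational tangle, which is impossible.
\item It is \emph{hidden}: the diagram consists of two crossings and four tangles, each enclosed by a circle as above, and the sphere is disjoint from the four balls containing these tangles. Since there are more than $10$ crossings, one of the tangles has at least three. The complement of its ball is then a rational tangle containing the sphere, which is again impossible.
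\end{itemize}

So $\Orb(G)$ is irreducible and atoroidal, hence geometric by the orbifold theorem \cite{BLP}. Suppose it is not hyperbolic. By the classification of non-hyperbolic geometric orbifolds with underlying space $S^3$ \cite{Dun}, a link with hyperbolic complement and no essential Conway sphere must then be a Montesinos link with at most three rational tangles. So $Y(G)$ is Seifert fibred over $S^2$ with at most three exceptional fibres. Such a manifold is not Haken when its first homology is finite \cite[Chapter VI]{J}. However, $\pi_1(Y(G))$ surjects onto a non-trivial free product by Proposition \ref{prop:covers}, so $Y(G)$ is Haken. This is a contradiction.
\end{proof}

\section{Building up the arithmetic examples}\label{sec:arith}

We use the two weighted graphs in Table \ref{table}. Both satisfy the hypotheses of Proposition \ref{prop:hyp}. Our reference for arithmetic Kleinian groups is \cite{MR}.

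\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c}
Graph & Weights & Mirrored vertices & Crossings\\
\hline
Cube & all $2$ & four alternate vertices & $24$\\
Triangular bipyramid & $1$ on the equator, else $2$ & the two apices & $15$
\end{tabular}
\caption{\footnotesize The graphs used for Theorems \ref{thm:cube} and \ref{thm:bip}, respectively.}
\label{table}
\end{table}

\subsection{Symmetric graphs and their orbifolds}\label{sec:sym}

In each example a reflection group $\Delta$ preserves the graph $G$ or the graph $\widehat G$. The midpoint of every edge lies on two perpendicular mirrors, one along the edge and one across it. We extend $\Delta$ to $S^3$ preserving the orientation, as before.

Let $\Orb$ be the quotient of $\Orb(G)$ or of $\widehat\Orb$ by $\Delta$. It is a closed orbifold finitely covered by the hyperbolic manifold $Y(G)$, so it is hyperbolic by \cite{BLP}. We write $\Gamma<\PSL_2(\C)$ for its fundamental group, a cocompact lattice. The local groups of $\Orb$ inject into $\Gamma$.

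To describe $\Gamma$, remove a small ball around the midpoint of each edge, containing the crossing or the clasp. Outside these balls the link lies in $S^2$, so the inversion in $S^2$ is a further symmetry. The quotient of this complement by $\Delta$ and the inversion is a polyhedron with mirror faces. There is one face over each side of a fundamental polygon of $\Delta$. In both examples there are two more faces $b$ and $w$, the black and the white part of the polygon, which meet at a right angle along the link.

We use the same letter for a face and for the corresponding generator of the Coxeter group of this polyhedron. The even subgroup of the Coxeter group is the fundamental group of $\Orb$ minus the images of the balls. It surjects onto $\Gamma$, and we identify even words with their images. The product of two adjacent faces has the same order in $\Gamma$ as in the Coxeter group.

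Consider an edge of weight $k$ whose midpoint is a corner of the polygon. Let $a$ be the face along the edge and $c$ the face across it. The faces $a,b,w,c$ surround the removed ball in this cyclic order, with right angles. Put
\begin{equation}\label{eq:corner}
h=ab,\qquad \alpha=aw,\qquad \beta=bc.
\end{equation}
Then $\alpha$ and $\beta$ commute. The elements $h$, $h\alpha=bw$, $h\beta=ac$ and $h\alpha\beta=wc$ have order $2$.

\begin{lemma}\label{lem:filling}
For one choice of sign, $\alpha\beta^{\pm k}$ has order $2$ in $\Gamma$.
\end{lemma}

\begin{proof}
The boundary of the ball is a sphere with four cone points of order $2$. The translation subgroup of its orbifold group is $\langle\alpha^2,\beta^2\rangle\cong\Z^2$, of index $4$ in the translation subgroup $\langle\alpha,\beta\rangle$ of the quotient sphere.

The great circle in the mirror $c$ represents $\alpha^2$. It is the meridian of the crossingless tangle that corresponds to deleting the edge. Adding $k$ parallel edges twists this tangle $k$ times, and its meridian becomes $\alpha^2\beta^{\pm2k}$. So the image of the ball in $\Orb$ has orbifold group
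\[
\bigl(\Z^2/\langle(2,\pm2k)\rangle\bigr)\rtimes\Z_2 .
\]
In this group $\alpha\beta^{\pm k}$ is the rotation of order $2$ about the core. It belongs to a local group, so it survives in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:matrices}
Let $\alpha,\beta,h,x\in\Gamma$. Suppose that $\alpha$ and $\beta$ are non-trivial and commute, and that $h$, $h\alpha$, $h\beta$, $h\alpha\beta$ and $xh$ have order $2$. Then, up to conjugacy,
\[
\alpha=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
\beta=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\quad
h=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
x=\begin{pmatrix}A&B\\B&D\end{pmatrix}.
\]
If moreover one of $\tr x$ and $\tr x\alpha$ vanishes, then
\begin{equation}\label{eq:main}
\frac{\tr^2x+\tr^2x\alpha}{(\lambda-\lambda^{-1})^2}+\frac{\tr^2xh\beta}{(\mu-\mu^{-1})^2}=-1 .
\end{equation}
In this case $(\alpha,\beta,h,x)$ is determined up to conjugacy in $\PSL_2(\C)$ by these three squared traces and by the pair $(\lambda^2,\mu^2)$ up to simultaneous inversion.
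\end{lemma}

\begin{proof}
The element $h$ conjugates $\alpha$ and $\beta$ to their inverses. As $\Gamma$ has no parabolics, $\alpha$ and $\beta$ either share an axis or are half-turns generating a Klein four-group. In the second case $h$ centralises this group and so belongs to it. Then one of $h\alpha$, $h\beta$, $h\alpha\beta$ is trivial, contrary to the hypothesis.

So there is a common axis, preserved by $h$. If $h$ were the half-turn about it, we would have $\alpha=\alpha^{-1}=h$, which is again excluded. Hence $h$ reverses the axis. This gives the first three matrices, and $\tr xh=0$ says that $x$ is symmetric.

For every $\nu\in\C^*$ we have
\begin{equation}\label{eq:traces}
\tr\bigl(x\diag(\nu,\nu^{-1})\bigr)=A\nu+D\nu^{-1},\qquad
\tr\bigl(xh\diag(\nu,\nu^{-1})\bigr)=B(\nu^{-1}-\nu).
\end{equation}
If one of $\tr x$ and $\tr x\alpha$ vanishes, these formulas give
\[
AD=-\frac{\tr^2x+\tr^2x\alpha}{(\lambda-\lambda^{-1})^2},\qquad
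B^2=\frac{\tr^2xh\beta}{(\mu-\mu^{-1})^2},
\]
and \eqref{eq:main} is the equation $\det x=1$.

The pair $(A,D)$ and the entry $B$ are each determined up to sign. Conjugation by $\diag(i,-i)$ changes the sign of $B$ and fixes $\alpha,\beta,h$ in $\PSL_2(\C)$. Conjugation by $h$ inverts both $\lambda$ and $\mu$. This proves the last statement.
\end{proof}

Replacing $\beta$ by $\beta^{-1}$ affects neither the hypotheses of Lemma \ref{lem:matrices} nor equation \eqref{eq:main}. So the sign in Lemma \ref{lem:filling} plays no role below.

\subsection{The cube}\label{sec:cube}

Let $G$ be the cube with all weights equal to $2$, and let $\Delta$ be its full symmetry group. A fundamental triangle has its corners at a vertex, at the midpoint of an edge, and at the centre of a face.

The polyhedron is a pyramid. Its four lateral faces are $a,b,w,c$, and its base $f$ lies over the side joining the vertex to the centre of the face. The products $fa$, $fb$, $fw$, $fc$ have orders $3$, $2$, $2$, $4$ respectively. Put $x=fa$ and use the notation \eqref{eq:corner}. Then $\Gamma$ is generated by $x,h,\alpha,\beta$, and
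\[
x,\quad xh=fb,\quad x\alpha=fw,\quad xh\beta=fc
\]
have orders $3,2,2,4$. In particular $\alpha$ and $\beta$ are non-trivial, and Lemma \ref{lem:matrices} applies with
\[
\tr^2x=1,\qquad \tr x\alpha=0,\qquad \tr^2xh\beta=2 .
\]

\begin{prop}\label{prop:cube}
The group $\Gamma$ is arithmetic, and its invariant trace field is generated by a root of $z^3-z+2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:filling} we may assume that $\lambda=i\mu^{-2}$. Put $z=\mu^2+\mu^{-2}$. Then
\[
(\mu-\mu^{-1})^2=z-2,\qquad(\lambda-\lambda^{-1})^2=-z^2,
\]
and \eqref{eq:main} becomes
\[
z^3-z+2=0 .
\]
This polynomial is irreducible and has discriminant $-104$. It has a single real root $z_0$, which lies in $(-2,-1)$. Normalising $\tr x=1$, we have
\[
A=\frac1{1-\lambda^2},\qquad D=\frac{-\lambda^2}{1-\lambda^2},\qquad B^2=\frac2{z-2}.
\]
By \cite[Theorem 8.3.2]{MR} it suffices to check the following three conditions.

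\begin{itemize}
\item \emph{Step 1: the invariant trace field is $\Q(z)$, and it has one complex place.}

An automorphism of $\C$ fixing $z$ fixes the pair $(\lambda^2,\mu^2)$ up to simultaneous inversion. By Lemma \ref{lem:matrices} it carries the generators of $\Gamma$ to a conjugate quadruple, so it fixes $\tr^2\gamma$ for all $\gamma\in\Gamma$. Thus the invariant trace field is contained in $\Q(z)$. It is not real, because $\Gamma$ is a lattice, so it is the whole cubic field $\Q(z)$.

\item \emph{Step 2: all traces are algebraic integers.}

Every trace is an integer polynomial in the traces of the products of distinct generators, taken in the order $x,h,\alpha,\beta$ \cite[Lemma 3.5.2]{MR}. The products not involving $x$ have integral trace, since $\lambda$ and $\mu$ are algebraic units. The same holds for $x$, $xh$, $x\alpha$ and $xh\beta$, which have finite order.

Four products remain. The cubic equation gives
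\[
z-2=z^3,\qquad \frac2z=1-z^2,\qquad \frac{z+2}{z^2}=1-z-z^2 .
\]
From \eqref{eq:traces} we then find
\begin{align*}
\tr^2x\alpha\beta&=-\frac{z-2}{z^2}=-z,\\
\tr^2x\beta&=\frac{(z+2)(z-1)^2}{z^2}=(z-1)^2(1-z-z^2),\\
\tr^2xh\alpha&=-\frac{2z^2}{z-2}=z^2-1,\\
\tr^2xh\alpha\beta&=-\frac{2(z+2)}{z-2}=(z^2-1)(1-z-z^2).
\end{align*}
All of these are algebraic integers.

\item \emph{Step 3: the invariant quaternion algebra is ramified at the real place.}

Apply to the four matrices an automorphism of $\C$ sending $z$ to $z_0$. As $|z_0|<2$, the new $\mu$ and $\lambda$ have modulus $1$, and hence $D=\bar A$. Also $B^2=2/(z_0-2)$ is negative, so $B=-\bar B$. Thus the four conjugate matrices lie in $\mathrm{SU}(2)$, and the algebra at this place is Hamilton's quaternions.
\end{itemize}
The three conditions hold, so $\Gamma$ is arithmetic.
\end{proof}

We now mirror $G$ at four pairwise non-adjacent vertices. To count the resulting covers we need to tell them apart.

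\begin{lemma}\label{lem:distinct}
If $Y(G_T)$ and $Y(G_{T'})$ are orientation-preservingly homeomorphic, then $T$ and $T'$ are isomorphic as abstract trees.
\end{lemma}

\begin{proof}
The graph $G_T$ is built from $|T|$ cubes. For each edge of $T$, one deletes a vertex from each of two cubes and joins the three pairs of loose ends. So $G_T$ is cubic and $3$-connected.

By Greene \cite{G}, if two connected reduced alternating diagrams have the same oriented double branched cover, then they are related by mutations, and their Tait graphs have isomorphic cycle matroids. The same then holds for the underlying simple graphs. By Whitney's theorem $G_T$ and $G_{T'}$ are isomorphic.

It remains to recover $T$ from $G_T$. Each edge of $T$ gives a cut of $G_T$ with three edges and more than one vertex on each side. We claim that there are no other such cuts.

In a cubic graph, the size of a cut has the same parity as the number of vertices on either side. Suppose that two $3$-edge cuts cross, dividing the vertices into four non-empty corners. Two opposite corners then have even cardinality, so by $3$-connectivity each is left by at least four edges. But the numbers of edges leaving two opposite corners add up to at most $3+3$. Hence $3$-edge cuts do not cross.

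Any $3$-edge cut of $G_T$ is therefore induced by a $3$-edge cut of a single cube. In the cube, such a cut surrounds one vertex. This proves the claim, and the nesting of the cuts determines $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $Y=Y(G)$. It is hyperbolic by Proposition \ref{prop:hyp}, and it is arithmetic with the stated field by Proposition \ref{prop:cube}. Take the family of all the covers $Y(G_T)$. Points 1, 3 and 4 follow from Theorem \ref{thm:OS} and from Proposition \ref{prop:covers} with $r=4$.

Every tree with $N$ vertices and valences at most $4$ occurs as some $T$. The number of such trees up to isomorphism grows exponentially in $N$; this is already true of those obtained by attaching leaves to a path. By Lemma \ref{lem:distinct}, an unoriented manifold arises from at most two of them. This proves Point 2.
\end{proof}

\subsection{The bipyramid}\label{sec:bip}

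Let $G$ be the triangular bipyramid of Table \ref{table}, mirrored at its two apices. Now $\Omega$ is an annulus. The graph $\widehat G$ is the product of a triangle and a line, that is, a square grid on a cylinder, with all weights equal to $1$.

Its symmetry group $\Delta$ contains $F$ with finite index, and has a rectangle as fundamental polygon. Two sides $l,l'$ run along the cylinder, and two sides $m,m'$ run around it. The sides $l$ and $m$ lie along edges of the grid, while $l'$ and $m'$ cross edges at their midpoints.

The polyhedron has six faces $l,l',m,m',b,w$. The faces $l$ and $l'$ meet along the axis of the cylinder, and $ll'$ has order $3$. The other pairs of adjacent faces meet at right angles, and they are
\[
lm,\quad lm',\quad l'm,\quad l'm',\quad bl,\quad bm,\quad wl',\quad wm',\quad bw .
\]
There are two removed balls, with $(a,c)=(m,l')$ and $(a,c)=(l,m')$. The involution
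\[
l\leftrightarrow l',\qquad m\leftrightarrow m',\qquad b\leftrightarrow w
\]
preserves the Coxeter relations. It exchanges the two relations given by Lemma \ref{lem:filling}, up to the irrelevant signs. So every deduction from these relations has a symmetric counterpart.

Consider the half-turns $P=lb$, $Q=bw$, $R=wl'$, and put
\[
H=\langle P,Q,R\rangle,\qquad U=PQ=lw,\qquad V=QR=bl' .
\]
The product $PQR=ll'$ has order $3$. We write $s=\tr^2U$ and $t=\tr^2V$.

\begin{lemma}\label{lem:normal}
The subgroup $H$ is normal in $\Gamma$. Moreover $s+t=7$ and $st=14$.
\end{lemma}

\begin{proof}
At the first ball we have $h=mb$, $\alpha=mw$, $\beta=V$ and $Q=h\alpha$. The element $h$ commutes with $P$ and inverts $V$. By Lemma \ref{lem:filling},
\[
hQh=\alpha^2Q=V^{\pm2}Q .
\]
Hence $mb$ normalises $H=\langle P,Q,V\rangle$, and by symmetry so does $m'w$. These two elements and $H$ generate $\Gamma$, so $H$ is normal. A non-trivial normal subgroup of a lattice is non-elementary.

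Put $x=lm$, which has order $2$. Then
\[
xh=P,\qquad x\alpha=U,\qquad xh\beta=ll' .
\]
Since $P$ and $ll'$ have different orders, $\beta$ is non-trivial. If $\alpha$ were trivial, then $U=x$ would have order $2$, and so would $V$ by Lemma \ref{lem:filling}. Then $Q$ would be central in $H$, and $H$ would be elementary. So $\alpha$ is non-trivial and Lemma \ref{lem:matrices} applies.

By Lemma \ref{lem:filling} we may assume that $\lambda=i\mu^{-1}$. Then
\[
(\lambda-\lambda^{-1})^2=-t,\qquad(\mu-\mu^{-1})^2=t-4,
\]
and both numbers are non-zero. Equation \eqref{eq:main} and its symmetric counterpart read
\[
s(t-4)=t(t-3),\qquad t(s-4)=s(s-3).
\]
If $s=t$, the first equation gives $t=0$, which is excluded. Subtracting the two equations therefore gives $s+t=7$. Adding them then gives $st=14$.
\end{proof}

\begin{prop}\label{prop:bip}
The group $\Gamma$ is arithmetic, and it lies in the commensurability class defined by $x_1^2+x_2^2+x_3^2-7x_0^2$.
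\end{prop}

\begin{proof}
By Lemma \ref{lem:normal}, $s$ and $t$ are the algebraic integers $(7\pm\sqrt{-7})/2$. Let $K=\Q(\sqrt{-7})$.

The group $H$ is contained in $\langle\alpha,\beta,h,x\rangle$. By Lemma \ref{lem:matrices}, these four generators are determined up to conjugacy by $s$ and $t$. As in Step 1 of Proposition \ref{prop:cube}, it follows that $\tr^2\gamma\in K$ for all $\gamma\in H$. So the invariant trace field of $H$ is $K$.

The elements $P,Q,R$ have trace zero, and $PQ$, $QR$, $PQR$ have integral trace. The trace of $PR$ is integral too, by the Fricke identity
\[
\tr^2PQ+\tr^2QR+\tr^2PR+\tr PQ\,\tr QR\,\tr PR+\tr^2PQR=4 .
\]
Hence all traces in $H$ are algebraic integers. The subgroup of $H$ generated by squares therefore spans an order in the invariant quaternion algebra $\mathcal A$ of $H$. The lattice $\Gamma$ normalises $H$, and so it normalises this order. As $K$ is imaginary quadratic, the normaliser of the order is an arithmetic group. So $\Gamma$ is arithmetic, with field $K$ and algebra $\mathcal A$.

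We now identify $\mathcal A$. In $\mathrm{SL}_2(\C)$ we have $UVU^{-1}V^{-1}=-(PRQ)^2$, and $PRQ$ is conjugate to $(PQR)^{-1}$ in $\PSL_2(\C)$. So $\tr[U,V]=1$. By \cite[Theorem 3.6.2]{MR}, the algebra has Hilbert symbol
\[
\mathcal A=\left(\frac{s(s-4),\ st(\tr[U,V]-2)}{K}\right)=\left(\frac{s(s-4),\ -14}{K}\right).
\]
The integer $s(s-4)$ has norm $28$, so $\mathcal A$ is unramified away from $2$ and $7$. It is unramified at $\sqrt{-7}$ as well, because $-14=2(\sqrt{-7})^2$ and $2$ is a square modulo $7$.

Since $\Gamma$ is cocompact, $\mathcal A$ is a division algebra. It must then be ramified exactly at the two primes of $K$ over $2$. Thus $\mathcal A\cong\left(\frac{-1,-1}{K}\right)$. This is the even Clifford algebra of $x_1^2+x_2^2+x_3^2-7x_0^2$, so $\Gamma$ belongs to the class of this form \cite[Section 10.2]{MR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
The manifold $Y(G)$ is hyperbolic by Proposition \ref{prop:hyp}, and it lies in the stated class by Proposition \ref{prop:bip}. Here $T$ can be a path with any number of vertices. Proposition \ref{prop:covers} gives the $L$-space covers of every degree and the tower.
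\end{proof}

\section{Questions and further developments}\label{sec:questions}

\textbf{Other commensurability classes.} Question \ref{q:AL} remains open, and we do not know whether arithmetic $L$-spaces fall into infinitely many commensurability classes. The form of Theorem \ref{thm:bip} is defined over $\Q$, whereas the constructions of closed $4$-manifolds in \cite{AL,BFS} use forms over larger fields. So our examples cannot be used in those constructions as they stand. Proposition \ref{prop:covers} would give a positive answer to the next question, given a single suitable graph.

\begin{question}
Does the commensurability class of the right-angled dodecahedron contain infinitely many $L$-spaces?
\end{question}

\textbf{Limitations of the construction.} Our towers do not exhaust the fundamental group. Every cover in them is covered by the double cover of $\widehat\Orb$, so their fundamental groups share an infinite subgroup. The analogue for $L$-spaces of the theorem of Calegari and Dunfield \cite{CD} is therefore still missing.

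\begin{question}
Is there a tower of hyperbolic $L$-spaces whose injectivity radius tends to infinity?
\end{question}

\end{document}
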